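# Isospectral manifolds with different local geometries: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of three results of Dorothee Schueth: there exist isospectral, locally non-isometric metrics in dimension four, in continuous left invariant families on compact Lie groups, and within a conformal class. The simplification rests on two observations. In Schueth's construction the squared norm of the Ricci tensor changes exactly as the squared norm of a commutator does (Chapter 1). Moreover, the required deformations come from the transitive action of $\mathrm{SU}(2)$ on $S^3$ (Chapter 3). One argument then covers every compact connected Lie group of rank at least four which has a simple factor of rank at least two.

**Contents**

Introduction
1. Isospectral torus bundles and their curvature
2. A four-dimensional pair
3. Left invariant metrics on compact Lie groups
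4. Conformally equivalent pairs

Bibliography

## Introduction

The paper [13] has three principal results. We prove all of them, the second for a larger class of groups.

**Main Theorem.**

- **(A)** *The manifold $S^2\times T^2$ carries two isospectral metrics which are not locally isometric. The set on which the scalar curvature is maximal contains a hypersurface for one of them and has codimension two for the other.*
- **(B)** *Let $G$ be a compact connected Lie group of rank at least four whose Lie algebra has a simple ideal of rank at least two. Arbitrarily close to any bi-invariant metric on $G$ there is a continuous family of isospectral left invariant metrics along which $\|\mathrm{Ric}\|$ is strictly monotone. No two of these metrics are locally isometric, and no two are isospectral on $1$-forms. They can be chosen with positive Ricci curvature if $G$ is semisimple, and irreducible if $G$ is simple.*
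- **(C)** *Let $K=\mathrm{SO}(m)$ with $m\ge5$, or $K=\mathrm{SU}(m)$ with $m\ge3$. Then $K\times K\times T^2$ carries two isospectral metrics which are conformal to the same left invariant metric and are not locally isometric.*

Part (B) includes all the groups treated in [13]:
$$\mathrm{SO}(m)\times T^2,\ \mathrm{Spin}(m)\times T^2\ \ (m\ge5),\qquad \mathrm{SU}(m)\times T^2\ \ (m\ge3),$$
$$\mathrm{SO}(n),\ \mathrm{Spin}(n)\ \ (n\ge8),\qquad \mathrm{SU}(n)\ \ (n\ge6).$$
It also includes $\mathrm{SU}(5)$, $\mathrm{Sp}(n)$ for $n\ge4$, and $F_4,E_6,E_7,E_8$.

Two closed Riemannian manifolds are *isospectral* if their Laplacians $\Delta=\delta d$ on functions have the same eigenvalues with the same multiplicities. We call them *not locally isometric* if some point of one has no neighbourhood isometric to an open subset of the other.

Isospectral manifolds produced by Sunada's method [15] share a Riemannian covering. The first examples with different local geometries are due to Z. Szabó [16] and C. Gordon [4]. Gordon's method compares two torus bundles one Fourier component at a time. It was developed in [8], [5], [12] and [7]; see also [1]. Schueth [14] later gave it a short proof by means of Rayleigh quotients.

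The main labour in [13] lies in finding data to which the method applies and in telling the resulting metrics apart. For (B) this takes a Ricci formula for left invariant metrics, a block by block comparison of Ricci tensors, and separate trace formulas for $\mathfrak{so}(n)$ and $\mathfrak{su}(n)$. These are combined with flows of polynomial vector fields on pairs of matrices and with several embeddings of groups. Part (C) depends on (B).

Later non-isometry proofs in [14] and in the work of E. Proctor [11] use maximal tori of isometry groups under genericity hypotheses. Proctor obtains multiparameter families in this way, also on $\mathrm{Sp}(n)$ for $n\ge4$. These arguments do not yield the assertions about the Ricci tensor or about $1$-forms. Conformal examples on spheres and on simple groups were given by Gordon and Schueth [6].

The present paper is arranged as follows.

Chapter 1 contains the isospectrality principle, whose proof follows the idea of [14], and our main tool, Proposition 1.4. The proposition says that the only part of $\|\mathrm{Ric}\|^2$ which the construction can change is the squared norm of the commutators of the curvature forms. Its proof uses a quartic polarization which occurs in [13, proof of Proposition 3.15]. We apply that polarization to the curvature forms and solve for the commutator.

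In Chapter 2 we prove (A). The example is Schueth's, up to normalization. In a complex coordinate it becomes the pair of functions $2xw$ and $w^2$, and can be checked by inspection.

In Chapter 3 we prove (B). On a Lie group the commutator of the curvature forms is a Lie bracket, so it suffices to compute one bracket in $\mathfrak{su}(3)$ and one in $\mathfrak{so}(5)$. Together with Proposition 1.4, this replaces all the steps listed above.

In Chapter 4 we prove (C), using Schueth's doubling construction and her idea of restricting to the locus of maximal scalar curvature.

No result of [13] is assumed. Besides the basic theory of compact Lie groups we quote four textbook facts, each stated where it is used: O'Neill's formulas, the first heat coefficients, the conformal change of scalar curvature, and Lichnerowicz's eigenvalue bound. We do not treat the supplementary results of [13] on moments of the scalar curvature, on generic deformability, and on the rigidity of bi-invariant metrics.

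## 1. Isospectral torus bundles and their curvature

We first prove the isospectrality criterion, in the generality of [13, Theorem 4.3]. We then determine how $\|\mathrm{Ric}\|^2$ can differ between two metrics to which it applies.

### 1.1 The isospectrality principle

**Notation 1.1.** Let $H$ be a torus whose Lie algebra $\mathfrak h$ carries a scalar product, with orthonormal basis $Z_1,\dots,Z_r$. Let $\pi:M\to N$ be a principal $H$-bundle over a closed Riemannian manifold $(N,h)$ of dimension $n$. Elements of $\mathfrak h$ are also regarded as vertical vector fields on $M$.

(i) A *connection form* is an $H$-invariant $\mathfrak h$-valued $1$-form $\omega$ on $M$ with $\omega(Z)=Z$ for $Z\in\mathfrak h$. We write $\omega_Z=\langle\omega,Z\rangle$.

(ii) For positive smooth functions $\varphi,\psi$ on $N$ put
$$g_{\omega,\varphi,\psi}=\psi\,\pi^*h+\varphi\,\langle\omega,\omega\rangle,\qquad g_\omega=g_{\omega,1,1}.$$

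(iii) An *automorphism* is an $H$-equivariant diffeomorphism $F$ of $M$ which induces an isometry $\bar F$ of $(N,h)$.

**Theorem 1.2.** *Suppose that for every $Z\in\mathfrak h$ there is an automorphism $F$, depending on $Z$, with*
$$\omega'_Z=F^*\omega_Z,\qquad \varphi'=\bar F^*\varphi,\qquad \psi'=\bar F^*\psi .$$
*Then $g=g_{\omega,\varphi,\psi}$ and $g'=g_{\omega',\varphi',\psi'}$ are isospectral.*

*Proof.* Let $E_Z$ be the space of smooth complex functions $f$ on $M$ with $df(W)=i\langle Z,W\rangle f$ for all $W\in\mathfrak h$. The torus acts by isometries of both metrics. Hence both Laplacians preserve $E_Z$, and each of their eigenspaces is the direct sum of its intersections with the spaces $E_Z$.

For $f\in E_Z$ the form $df-if\omega_Z$ vanishes on vertical vectors, while $if\omega_Z$ vanishes on horizontal ones. Therefore
$$|df|_g^2=\psi^{-1}|df-if\omega_Z|_h^2+\varphi^{-1}|Z|^2|f|^2,\qquad d\mathrm{vol}_g=\psi^{n/2}\varphi^{r/2}\,d\mathrm{vol}_h\,d\mathrm{vol}_H. \tag{1}$$
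These expressions involve $\omega$ only through $\omega_Z$. So the bijection $F^*:E_Z\to E_Z$ carries the $L^2$-norm and the Dirichlet integral of $g$ to those of $g'$. It therefore intertwines the two Laplacians on $E_Z$. ∎

The case $Z=0$ of (1) also shows that, for $g_\omega$, a function lifted from $N$ has the same gradient norm and the same Laplacian as on $N$.

### 1.2 The norm of the Ricci tensor

**Notation and Remarks 1.3.** Let $\Omega_Z$ be the $2$-form on $N$ with $\pi^*\Omega_Z=d\omega_Z$, and put $\Omega_i=\Omega_{Z_i}$. We use $h$ to identify bilinear forms with endomorphisms, and we use the scalar product $\langle A,B\rangle=\mathrm{tr}(AB^T)$.

The fibers of $g_\omega$ are flat and totally geodesic. O'Neill's formulas [2, Proposition 9.36] give, for $Z,W\in\mathfrak h$ and horizontal $X,Y$,
$$\mathrm{Ric}(Z,W)=\tfrac14\langle\Omega_Z,\Omega_W\rangle,\qquad \mathrm{Ric}(Z,X)=\tfrac12\,\delta\Omega_Z(X),$$
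$$\mathrm{Ric}(X,Y)=h\Big(\big(\mathrm{Ric}^h+\tfrac12\textstyle\sum_i\Omega_i^2\big)X,Y\Big).$$
Taking the trace and the squared norm, we obtain
$$\mathrm{scal}=\mathrm{scal}^h-\tfrac14\sum_i\|\Omega_i\|^2, \tag{2}$$
$$\begin{aligned}\|\mathrm{Ric}\|^2={}&\|\mathrm{Ric}^h\|^2+\sum_i\Big(\langle\mathrm{Ric}^h,\Omega_i^2\rangle+\tfrac12\|\delta\Omega_i\|^2+\tfrac14\mathrm{tr}\,\Omega_i^4\Big)\\&+\tfrac1{16}\sum_{i,k}\langle\Omega_i,\Omega_k\rangle^2+\tfrac12\sum_{i<k}\mathrm{tr}(\Omega_i^2\Omega_k^2).\end{aligned} \tag{3}$$

**Proposition 1.4.** *Let $\omega,\omega'$ be connection forms and let $p\in N$. Suppose that for every $Z\in\mathfrak h$ some isometry of $N$ fixes $p$ and pulls $\Omega_Z$ back to $\Omega'_Z$. Then, over $p$, the quantity*
$$\|\mathrm{Ric}\|^2-\tfrac1{12}\sum_{i<k}\|[\Omega_i,\Omega_k]\|^2$$
*has the same value for $g_\omega$ and $g_{\omega'}$.*

*Proof.* By hypothesis, the four polynomials in $Z$
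$$\langle\mathrm{Ric}^h,\Omega_Z^2\rangle,\qquad\|\delta\Omega_Z\|^2,\qquad\|\Omega_Z\|^2,\qquad\mathrm{tr}\,\Omega_Z^4,$$
evaluated at $p$, are the same for $\omega$ and $\omega'$. By polarization so is $\langle\Omega_i,\Omega_k\rangle$. This accounts for all of (3) except the last sum.

For skew-symmetric $A,B$, let $c(A,B)$ be the coefficient of $s^2u^2$ in $\mathrm{tr}\,(sA+uB)^4$. Then
$$c(A,B)=4\,\mathrm{tr}(A^2B^2)+2\,\mathrm{tr}(ABAB),\qquad \|[A,B]\|^2=2\,\mathrm{tr}(A^2B^2)-2\,\mathrm{tr}(ABAB).$$
Adding these gives
$$6\,\mathrm{tr}(A^2B^2)=c(A,B)+\|[A,B]\|^2. \tag{4}$$
Since $c(\Omega_i,\Omega_k)$ is a coefficient of the polynomial $\mathrm{tr}\,\Omega_Z^4$, it too is the same for $\omega$ and $\omega'$. Substituting (4) into the last sum of (3) proves the claim. ∎

## 2. A four-dimensional pair

For part (A) we need only Theorem 1.2 and formula (2).

**Example 2.1.** Let $N=S^2$ be the unit sphere in $\mathbb C\times\mathbb R$, with coordinates $(w,x)$. Let $H$ be the quotient of $\mathfrak h=\mathbb C$ by a lattice, and let $\theta$ be its Maurer–Cartan form. Put
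$$q=2xw,\qquad q'=w^2.$$
On $M=S^2\times H$ define the connection forms
$$\omega=\theta+*dq,\qquad\omega'=\theta+*dq',$$
where $*$ is the Hodge operator of $S^2$.

*Proof of (A).* For $Z=|Z|e^{i\alpha}$ the $Z$-components of $q$ and $q'$ are
$$q_Z=|Z|\cdot2x\,\mathrm{Re}(e^{-i\alpha}w),\qquad q'_Z=|Z|\cdot\mathrm{Re}\big((e^{-i\alpha/2}w)^2\big).$$
Both are quadratic forms on $\mathbb R^3$ with eigenvalues $|Z|,0,-|Z|$. So $q'_Z=q_Z\circ A$ for some $A\in\mathrm{SO}(3)$. Since $A^*$ commutes with $*d$, the automorphism $F=(A,\mathrm{Id})$ satisfies $F^*\omega_Z=\omega'_Z$. By Theorem 1.2, $g_\omega$ and $g_{\omega'}$ are isospectral.

The quadratic forms are traceless, so they restrict to eigenfunctions on $S^2$ with eigenvalue $6$. Thus $\Omega_Z=d{*}dq_Z=-6q_Z\,v$, where the area form $v$ has $\|v\|^2=2$. The same holds for $q'$. By (2),
$$\mathrm{scal}^{g_\omega}=2-72\,x^2|w|^2,\qquad \mathrm{scal}^{g_{\omega'}}=2-18\,|w|^4.$$
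Both functions have maximum $2$. The first attains it on the whole hypersurface $\{x=0\}\times H$. The second attains it only on $\{w=0\}\times H$, which has codimension two. Hence no neighbourhood in $(M,g_\omega)$ of a point with $x=0$ is isometric to an open subset of $(M,g_{\omega'})$. ∎

**Remark 2.2.** Up to rotations and constant factors in the two components, $q$ and $q'$ are the quadratic forms of [13, Proposition 2.4(iii)].

## 3. Left invariant metrics on compact Lie groups

In Section 3.1 we specialize Chapter 1 to Lie groups. Section 3.2 gives two explicit deformations, and Section 3.3 deduces part (B) from them.

### 3.1 The bracket formula

**Notation 3.1.** Let $G$ be a compact connected Lie group with Lie algebra $\mathfrak g$ and bi-invariant metric $g_0=\langle\,,\rangle$. Let $H\subset G$ be a torus. We consider the bundle $G\to N=G/H$, with the submersion metric on $N$.

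(i) Let $j:\mathfrak h\to\mathfrak g$, $Z\mapsto j_Z$, be a linear map whose image commutes with $\mathfrak h$ and is orthogonal to $\mathfrak h$. We write $j_i=j_{Z_i}$. Define a left invariant $\mathfrak h$-valued $1$-form $\omega^j$ by
$$\omega^j_Z=\langle Z+j_Z,\,\cdot\,\rangle .$$
It is the identity on $\mathfrak h$. It is right invariant under $H$, because $\mathrm{Ad}_H$ fixes $Z+j_Z$. So it is a connection form.

The metric $g_j:=g_{\omega^j}$ is left invariant, depends continuously on $j$, and equals $g_0$ for $j=0$. These are the metrics of [13, Proposition 3.1].

(ii) Following [8] and [13], we write $j\sim j'$ if for every $Z\in\mathfrak h$ there is an $a\in G$ commuting with $H$ such that $j'_Z=\mathrm{Ad}_a^{-1}j_Z$.

**Theorem 3.2.** *If $j\sim j'$, then $g_j$ and $g_{j'}$ are isospectral, and the constant*
$$\|\mathrm{Ric}^{g_j}\|^2-\tfrac1{12}\sum_{i<k}\big\|\mathrm{ad}_{[j_i,j_k]}\big\|^2$$
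*is unchanged when $j$ is replaced by $j'$. Here the norm of $\mathrm{ad}$ is taken with respect to $g_0$.*

*Proof.* Given $Z$, choose $a$ as in 3.1(ii) and let $F(x)=axa^{-1}$. This is an automorphism of the bundle, $\bar F$ fixes $p=eH$, and $F^*\omega^j_Z=\omega^{j'}_Z$. So both Theorem 1.2 and Proposition 1.4 apply.

For left invariant fields $X,Y$ we have
$$d\omega^j_Z(X,Y)=-\langle Z+j_Z,[X,Y]\rangle=-\langle[Z+j_Z,X],Y\rangle.$$
The skew-symmetric map $\mathrm{ad}_{Z+j_Z}$ vanishes on $\mathfrak h$. On $\mathfrak h^\perp=T_pN$ it therefore equals $-\Omega_Z$. Since $[Z_i+j_i,Z_k+j_k]=[j_i,j_k]$, it follows that $\|[\Omega_i,\Omega_k]\|=\|\mathrm{ad}_{[j_i,j_k]}\|$. ∎

### 3.2 Examples

We now need families of pairs of matrices $j_1(t),j_2(t)$ with two properties. The conjugacy class of each combination $sj_1(t)+uj_2(t)$ should be independent of $t$, and the norm of $[j_1(t),j_2(t)]$ should vary. We obtain them by turning a $2$-plane in $\mathbb R^4$. Because $\mathrm{SU}(2)$ is transitive on spheres, each single vector of the plane stays in its orbit. For matrices we use the norm $\|X\|^2=\mathrm{tr}(XX^*)$.

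**Example 3.3: $\mathfrak{su}(3)$.** For $v\in\mathbb C^2$ let
$$X(v)=\begin{pmatrix}0&v\\-v^*&0\end{pmatrix}\in\mathfrak{su}(3).$$
Conjugation by $\mathrm{diag}(a,1)$ with $a\in\mathrm{SU}(2)$ sends $X(v)$ to $X(av)$. So the conjugacy class of $X(v)$ depends only on $|v|$. Put
$$j_1(t)=X(1,0),\qquad j_2(t)=X(i\cos t,\ \sin t).$$
The two vectors are orthonormal in $\mathbb R^4$. Hence the conjugacy class of $sj_1(t)+uj_2(t)$ is independent of $t$. On the other hand,
$$[j_1(t),j_2(t)]=\begin{pmatrix}2i\cos t&-\sin t&0\\ \sin t&0&0\\0&0&-2i\cos t\end{pmatrix},\qquad \|[j_1(t),j_2(t)]\|^2=2+6\cos^2t.$$

**Example 3.4: $\mathfrak{so}(5)$.** Write $\mathbb R^5=\mathbb H\oplus\mathbb R$. For $p\in\mathrm{Im}\,\mathbb H$ and $v\in\mathbb H$ let
$$X(p,v)=\begin{pmatrix}L_p&v\\-v^T&0\end{pmatrix}\in\mathfrak{so}(5),$$
where $L_p$ is left multiplication by $p$. Right multiplication by a unit quaternion $a$ belongs to $\mathrm{SO}(4)$, commutes with $L_p$, and conjugates $X(p,v)$ to $X(p,va)$. So the conjugacy class of $X(p,v)$ depends only on $p$ and $|v|$. Put
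$$j_1(t)=X(\mathbf i,1),\qquad j_2(t)=X(\mathbf j,b),\qquad b=\mathbf k\cos t+\mathbf j\sin t.$$
Since $1$ and $b$ are orthonormal, the conjugacy class of $sj_1(t)+uj_2(t)$ is again independent of $t$.

The upper left block of $[j_1(t),j_2(t)]$ is $2L_{\mathbf k}+E$, where $E$ sends $1\mapsto b$ and $b\mapsto-1$ and vanishes on $\{1,b\}^\perp$. The upper right block is $\mathbf ib-\mathbf j$. We have
$$\|L_{\mathbf k}\|^2=4,\qquad\|E\|^2=2,\qquad\langle L_{\mathbf k},E\rangle=2\cos t,\qquad|\mathbf ib-\mathbf j|^2=2+2\cos t.$$
Therefore
$$\|[j_1(t),j_2(t)]\|^2=(18+8\cos t)+2(2+2\cos t)=22+12\cos t.$$

In both examples the norm of the bracket is strictly decreasing on $[0,\pi/2]$.

**Proposition 3.5.** *Suppose that a two-dimensional torus $H\subset G$ commutes with a subalgebra $\mathfrak s\subset\mathfrak g$ isomorphic to $\mathfrak{su}(3)$ or $\mathfrak{so}(5)$. For $\varepsilon>0$ and $t\in[0,\pi/2]$ define $j^t:\mathfrak h\to\mathfrak s$ by $Z_i\mapsto\varepsilon j_i(t)$, using Example 3.3 or 3.4. Then the maps $j^t$ are pairwise related by $\sim$. The metrics $g_t:=g_{j^t}$ are isospectral, and $\|\mathrm{Ric}^{g_t}\|$ is strictly decreasing in $t$.*

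*Proof.* We have $\mathfrak s\perp\mathfrak h$, because $\mathfrak s=[\mathfrak s,\mathfrak s]$ and $[\mathfrak s,\mathfrak h]=0$. So Notation 3.1 applies. Every inner automorphism of $\mathfrak s$ is induced by an element of $\exp\mathfrak s\subset G$, and such elements commute with $H$. Hence $j^t\sim j^0$ for all $t$.

The quadratic form $X\mapsto\|\mathrm{ad}_X\|^2$ is invariant and positive definite on the compact simple algebra $\mathfrak s$. It is therefore $C\|X\|^2$ for some $C>0$. Theorem 3.2 now gives isospectrality and
$$\|\mathrm{Ric}^{g_t}\|^2=\mathrm{const}+\frac{C\varepsilon^4}{12}\,\|[j_1(t),j_2(t)]\|^2.\qquad∎$$

### 3.3 Proof of part (B)

*Choice of $\mathfrak s$ and $H$.* Fix a maximal torus of $G$. By hypothesis there are two adjacent simple roots $\alpha,\beta$. If they span a system of type $G_2$, replace them by two long roots at angle $2\pi/3$.

The root spaces of $\pm\alpha,\pm\beta$ generate a simple complex algebra of type $A_2$ or $B_2$. Its intersection $\mathfrak s$ with $\mathfrak g$ is isomorphic to $\mathfrak{su}(3)$ or $\mathfrak{so}(5)$. The common kernel of $\alpha$ and $\beta$ in the maximal torus commutes with $\mathfrak s$ and has dimension $\mathrm{rank}\,G-2\ge2$. Let $H$ be a two-dimensional subtorus of this kernel.

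Proposition 3.5 now provides an isospectral family $g_t$ with $\|\mathrm{Ric}\|$ strictly monotone. In particular no two of the $g_t$ are locally isometric. As $\varepsilon\to0$ the family tends uniformly to $g_0$.

*The spectrum on $1$-forms.* Let $m=\dim G$. Denote by $a_k^p$ the coefficient of $s^k$ in the asymptotic expansion of $(4\pi s)^{m/2}\,\mathrm{tr}\,e^{-s\Delta}$ on $p$-forms as $s\to0$. By [3, Theorem 4.8.18],
$$a_0^0=\mathrm{vol},\qquad a_1^0=\tfrac16\int\mathrm{scal},\qquad a_2^0=\tfrac1{360}\int\big(5\,\mathrm{scal}^2-2\|\mathrm{Ric}\|^2+2\|R\|^2\big),$$
$$a_2^1=m\,a_2^0-\tfrac1{12}\int\big(2\,\mathrm{scal}^2-6\|\mathrm{Ric}\|^2+\|R\|^2\big).$$
As in [12] and [13], we eliminate $\|R\|^2$:
$$a_2^1=(m-15)\,a_2^0+\tfrac1{24}\int\big(\mathrm{scal}^2+10\,\|\mathrm{Ric}\|^2\big).$$
The $g_t$ are isospectral and homogeneous, so they have the same volume, the same constant scalar curvature, and the same $a_2^0$. Thus $a_2^1$ is strictly monotone in $t$, and the spectra on $1$-forms are pairwise different.

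*Positivity and irreducibility.* If $G$ is semisimple, then $g_0$ has positive Ricci curvature, and so does $g_t$ for small $\varepsilon$.

If $G$ is simple, the curvature operators of $g_0$ at $e$ span $\mathrm{ad}\,\mathfrak g$, so they leave no proper nonzero subspace of $\mathfrak g$ invariant. By compactness of the Grassmannians, the same holds for all nearby left invariant metrics. These metrics are therefore irreducible. ∎

**Remarks 3.6.**

(i) Up to a change of basis and of parameter, Example 3.3 is the family of [13, Proposition 3.6(ii)].

(ii) Identity (4), applied to the maps $\mathrm{ad}_{j_i}$, turns Theorem 3.2 into [13, Theorem 3.14]. Applied to the matrices $j_1,j_2$, it shows that along an isospectral family $\mathrm{tr}\big((j_1^2+j_2^2)^2\big)$ varies if and only if $\|[j_1,j_2]\|$ does. So the argument of Proposition 3.5 also distinguishes the metrics in every family of [13, Section 3.2].

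## 4. Conformally equivalent pairs

To prove (C) we place two isospectral maps $j,j'$ side by side, and let a conformal factor single out one or the other.

**Example 4.1.** Let $K$ be as in (C), with a bi-invariant metric and Lie algebra $\mathfrak k$. Let $H$ be a flat two-dimensional torus. Products of these groups are given the product metric as $g_0$.

Choose $j,j':\mathfrak h\to\mathfrak k$ with $j\sim j'$ such that $g_j$ and $g_{j'}$ on $K\times H$ have Ricci tensors of different norms. Such pairs exist by Proposition 3.5, since $\mathfrak k$ contains $\mathfrak{so}(5)$ or $\mathfrak{su}(3)$.

On $K\times K\times H$, with points $(x,y,z)$, let $g=g_J$, where $J_Z=(j_Z,j'_Z)$. Finally, define a class function on $K$ by $u(x)=\varepsilon\,\mathrm{Re}\,\mathrm{tr}\,x$.

**Proposition 4.2.** *For all sufficiently small $\varepsilon>0$, the metrics $e^{2u(x)}g$ and $e^{2u(y)}g$ are isospectral and not locally isometric.*

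*Proof.* Given $Z$, choose $a\in K$ with $j'_Z=\mathrm{Ad}_a^{-1}j_Z$. The automorphism
$$F(x,y,z)=(aya^{-1},\,a^{-1}xa,\,z)$$
preserves $\omega^J_Z$ and pulls $u(x)$ back to $u(y)$. So Theorem 1.2, with $\varphi=\psi=e^{2u(x)}$ and $\varphi'=\psi'=e^{2u(y)}$, gives isospectrality.

Next we locate the maximum of the scalar curvature. Let $d=\dim K$ and $D=2d+2$. Since $K$ is simple, its Ricci tensor is $\kappa$ times its metric for some $\kappa>0$. By (2), the constant scalar curvature $\sigma$ of $g$ satisfies $\sigma\le2d\kappa$.

The Casimir operator acts as a scalar in the standard representation of $K$, so $\Delta u=\mu u$ for some $\mu>0$. By Lichnerowicz's theorem [9], on a closed $d$-manifold with $\mathrm{Ric}\ge\kappa>0$ every positive eigenvalue is at least $d\kappa/(d-1)$. Hence $\mu>\kappa$, and
$$\tau:=2(D-1)\mu>4d\kappa\ge2\sigma.$$

The conformal change formula [2, Theorem 1.159] reads
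$$\mathrm{scal}^{e^{2u}g}=e^{-2u}\big(\sigma+2(D-1)\Delta u-(D-1)(D-2)|du|^2\big).$$
By the remark after Theorem 1.2, $\Delta u$ and $|du|$ may be computed on $K$. Thus
$$\mathrm{scal}^{e^{2u(x)}g}\le f(u(x)),\qquad\text{where } f(s)=e^{-2s}(\sigma+\tau s),$$
with equality wherever $du=0$.

Since $f'(0)=\tau-2\sigma>0$, the function $f$ is strictly increasing on $[-\varepsilon m,\varepsilon m]$ when $\varepsilon$ is small. This interval contains the range of $u$. Moreover, $u$ attains its maximum $\varepsilon m$ only at the identity $e$, where $du=0$.

It follows that the scalar curvature of $e^{2u(x)}g$ has maximum $f(\varepsilon m)$, attained exactly on $\{e\}\times K\times H$. The metric induced on this submanifold is $e^{2\varepsilon m}g_{j'}$. In the same way, the scalar curvature of $e^{2u(y)}g$ has the same maximum, attained exactly on $K\times\{e\}\times H$, with induced metric $e^{2\varepsilon m}g_j$.

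A local isometry defined near a point of the first submanifold would therefore restrict to a local isometry between $g_{j'}$ and $g_j$. This is impossible, because their Ricci tensors have different constant norms. ∎

This proves (C) and completes the proof of the Main Theorem.
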